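# Global Dynamical System Analysis for Scalar Field Potential and Nonlinear Coupling in Teleparallel Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine the future of flat FLRW universes with dust and radiation in $f(T,\phi)$ gravity, when the scalar field couples to a power $T^\beta$ of the torsion scalar ($\beta\ne\frac12,1$) and the coupling energy is non-negative. The analysis covers all initial data on the branch connected to general relativity, for general non-resonant potentials and couplings with limiting logarithmic slopes. Every solution converges to a de Sitter state or to an explicit critical point, unless it reaches the end of the field range or, for $\beta>1$, the surface $f_{,T}+2Tf_{,TT}=0$. Limit cycles and heteroclinic cycles do not occur as end states. For an exponential potential and coupling, we find a unique global attractor when $\beta<\frac12$ and sharp conditions for a Big Rip when $\frac12<\beta<1$. For $\beta>1$ we find a parameter range in which every solution breaks down in finite time. For the coupling $\phi^n$, we resolve the non-hyperbolic critical points and show that $n=4(1-\beta)$ separates a Little Rip from a Big Rip.

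**Keywords:** Teleparallel Gravity, Scalar Field, Global Attractor, Dulac Function, Future Singularities.

## I. Introduction

The accelerated expansion of the Universe [1] can be modelled by adding a scalar field or by modifying gravity. Teleparallel gravity, which describes gravitation through torsion, allows both to be done with second-order field equations [2]. A scalar field coupled linearly to the torsion scalar $T$ was proposed as dark energy in Ref. [3]. The $f(T,\phi)$ theories [4] extend this to nonlinear couplings $F(\phi)G(T)$.

The cosmology of the nonlinear models has been studied through their critical points. Gonzalez-Espinoza and Otalora [5] found these points and their eigenvalues for power-law $G$ and exponential $F$ and $V$; see also Ref. [6]. Kadam, Sahu, Tripathy and Mishra [7] treated exponential and power-law $F$ and gave parameter ranges of linear stability. Local singular expansions were examined in Ref. [8]. Such results do not decide whether a given solution reaches a stable point, since it might instead oscillate, approach a competing attractor or become singular.

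More is known in two simpler settings. For linear coupling there are an effective potential and global phase portraits [9]. For a minimally coupled field with an exponential potential, Alho, Lim and Uggla [10] proved that the critical points of Ref. [11] govern all solutions. We know of no corresponding theorem for nonlinear coupling.

We prove such a theorem for general $V$ and $F$ and apply it to both models of Ref. [7]. The proof has two main ingredients. The first is the monotonicity of $Hf_{,T}$, which takes the role played by $H$ in minimally coupled cosmology [12]. The second is a Dulac function that extends the one in Ref. [10].

Section II gives the field equations and assumptions. Section III proves the general theorem, with the exponential coupling in Subsection III A and the power-law coupling in Subsection III B. Section IV summarises the results and their limits.

## II. $f(T,\phi)$ gravity field equations

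With $\kappa=1$ and $X=-\frac12\partial_\mu\phi\,\partial^\mu\phi$, the action is

$$
S=\int d^4x\,e\,[f(T,\phi)+X]+S_m+S_r,\qquad f=-\frac T2-F(\phi)G(T)-V(\phi).\tag{1}
$$

The flat FLRW tetrad $\mathrm{diag}(1,a,a,a)$ gives $T=6H^2$. For $G=\alpha(-T)^\beta$ we absorb all constants into a real function $A$ and write

$$
FG=A(\phi)H^{2\beta},\qquad B(\phi)=(1-2\beta)A(\phi).
$$

With $\rho_m\propto a^{-3}$ and $\rho_r\propto a^{-4}$, the field equations [5,7] become

$$
3H^2=\tfrac12\dot\phi^2+V+BH^{2\beta}+\rho_m+\rho_r,\tag{2}
$$

$$
\dot\Pi=-\tfrac12\left(\dot\phi^2+\rho_m+\tfrac43\rho_r\right),\qquad \Pi\equiv-2Hf_{,T}=H+\tfrac{\beta}{3}AH^{2\beta-1},\tag{3}
$$

$$
\ddot\phi+3H\dot\phi+V_{,\phi}+A_{,\phi}H^{2\beta}=0.\tag{4}
$$

Thus $\Pi$ decreases along every solution. Equation (3) determines $\dot H$ as long as

$$
\Delta\equiv\frac{\partial\Pi}{\partial H}=-2(f_{,T}+2Tf_{,TT})=1-\beta u,\qquad u\equiv\tfrac13BH^{2\beta-2},\tag{5}
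$$

is non-zero. The branch $\Delta>0$ contains the standard radiation and matter eras.

Define

$$
\lambda=-\frac{V_{,\phi}}{V},\qquad \sigma=-\frac{F_{,\phi}}{F},\qquad \mu=\frac{\sigma}{1-\beta},\qquad R=BV^{\beta-1}.
$$

We call $\phi$ a *de Sitter value* if, for some $H>0$, both $3H^2=V+BH^{2\beta}$ and $V_{,\phi}+A_{,\phi}H^{2\beta}=0$ hold. Our assumptions are as follows.

- **(H1)** $\beta\neq\frac12,1$. The functions $V>0$ and $B\ge0$ are $C^2$ on an open interval $I$.
- **(H2)** The set of de Sitter values contains no interval.
- **(H3)** Near each infinite end of $I$ we have $B>0$, the slopes $\lambda$ and $\sigma$ have finite limits, and $R$ tends to $0$ or to $\infty$.

The sign $B\geq0$ means that the coupling contributes non-negative energy in Eq. (2). It is the sign used in both numerical evolutions of Ref. [7].

By a *solution* we mean one with $H>0$, $\rho_m>0$, $\rho_r\ge0$ and $\Delta>0$ initially, continued for as long as $\phi\in I$ and $\Delta>0$. Since $0\le u\le1$, the condition $\Delta>0$ is automatic when $\beta<1$.

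## III. The dynamical system analysis with power law model

We use the variables

$$
v=\frac{\dot\phi}{H},\quad Y=\frac{V}{3H^2},\quad w=\frac{u}{1-2\beta},\quad \Omega_{m,r}=\frac{\rho_{m,r}}{3H^2}.
$$

In the notation of Ref. [7], $v=\sqrt6\,x$ and $Y=y^2$. The constraint is

$$
\tfrac16v^2+Y+u+\Omega_m+\Omega_r=1.
$$

Equation (3) gives

$$
\epsilon\equiv-\frac{\dot H}{H^2}=\frac{\mathcal N}{\Delta},\qquad \mathcal N=\tfrac12v^2+\tfrac32\Omega_m+2\Omega_r-\beta\sigma vw,\tag{6}
$$

and $\omega_{tot}=-1+\frac23\epsilon$. The last term of $\mathcal N$ comes from $\dot F$ and therefore contains $\sigma$, as in Ref. [5]. Reference [7] prints $\lambda$ there, which does not affect its eigenvalues at points with $u=0$.

With a prime denoting $d/dN$, where $N=\ln a$, the system is

$$
\begin{aligned}
v'&=(\epsilon-3)v+3\lambda Y+3\sigma w, & Y'&=(2\epsilon-\lambda v)Y,\\
u'&=(1-\beta)(2\epsilon-\mu v)u, & \Omega_m'&=(2\epsilon-3)\Omega_m,\qquad \Omega_r'=(2\epsilon-4)\Omega_r.
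\end{aligned}\tag{7}
$$

Table I lists the critical points that we need for constant $\lambda$ and $\sigma$. All of them appear in Ref. [5]. We use the abbreviations

$$
\mu_c^2=\frac{3(2-3\beta)}{2(1-\beta)},\qquad
v_P=\frac{2\sigma}{1-2\beta}\left[1+\sqrt{1+\frac{2\beta\sigma^2}{3(1-\beta)(1-2\beta)^2}}\,\right]^{-1}.
$$

**Table I.** Critical points with $\Omega_r=0$.

| Name | $v$ | $Y$ | $u$ | $\Omega_m$ | $\epsilon$ |
|---|---|---|---|---|---|
| $D_M$ | $0$ | $0$ | $0$ | $1$ | $\frac32$ |
| $K_\pm$ | $\pm\sqrt6$ | $0$ | $0$ | $0$ | $3$ |
| $F_D$ | $\lambda$ | $1-\frac{\lambda^2}{6}$ | $0$ | $0$ | $\frac{\lambda^2}{2}$ |
| $E_M$ | $\frac3\lambda$ | $\frac{3}{2\lambda^2}$ | $0$ | $1-\frac{3}{\lambda^2}$ | $\frac32$ |
| $P_D$ | $v_P$ | $0$ | $1-\frac{v_P^2}{6}$ | $0$ | $\frac{\mu v_P}{2}$ |
| $S_M$ | $\frac3\mu$ | $0$ | $\frac{3(1-2\beta)}{2(1-\beta)\mu^2}$ | $1-\frac{\mu_c^2}{\mu^2}$ | $\frac32$ |
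| $G_D$ | $0$ | $\frac{\sigma}{\sigma-(1-2\beta)\lambda}$ | $1-Y$ | $0$ | $0$ |

We write $Q$ for the usual quintessence end state: $F_D$ if $\lambda^2\le3$, and $E_M$ if $\lambda^2>3$.

**Theorem 1.** *Under (H1)–(H3), every solution has exactly one of the following futures.*

**(a)** *It exists for all time, $\phi$ tends to a de Sitter value, $\dot\phi\to0$, and $H$ tends to a positive constant.*

**(b)** *We have $\beta>1$, and the solution ends at a finite time at which $a,\phi,\dot\phi,H$ have finite limits, with $\phi\in I$ and $\Delta\to0$.*

**(c)** *The field tends to a finite end of $I$.*

**(d)** *We have $|\phi|\to\infty$ and $a\to\infty$, and $(v,Y,u,\Omega_m,\Omega_r)$ converges. Orient the field so that $\phi\to+\infty$, and let $\lambda,\sigma$ be the limiting slopes. Then:*

- **(d1)** *If $\beta<1$ and $R\to0$, then $\lambda\ge0$ and the limit is $Q$.*
- **(d2)** *If $\beta<\frac12$ and $R\to\infty$, then $\sigma\ge0$. The limit is $P_D$ for $\mu\le\mu_c$ and $S_M$ for $\mu>\mu_c$.*
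- **(d3)** *If $\frac12<\beta<1$ and $R\to\infty$, then $\sigma\le0$ and the limit is $P_D$.*
- **(d4)** *If $\beta>1$, then $R\to0$. Either $\lambda\ge0$ and the limit is $Q$, or $0<\mu\le\lambda$ and the limit is $S_M$.*

In case (b), Eq. (6) shows that $\dot H$ diverges unless $\mathcal N$ also tends to zero. A divergence of $\dot H$ at finite $a$ and $H$ is a sudden singularity.

*Proof.* **Step 1: the field has a limit.** Let $J\subset I$ be a compact interval. While $\phi\in J$, the Hubble rate is bounded below because $3H^2\ge V$. It is bounded above because $\Pi$ decreases:

- For $\beta<1$, we have $\Pi/H\to1$ as $H\to\infty$, uniformly on $J$.
- For $\beta>1$, the condition $\Delta>0$ gives $\Pi/H=1-\frac{\beta u}{2\beta-1}>\frac{2\beta-2}{2\beta-1}$.

Hence $\dot\phi$, $\ddot\phi$ and $\Pi$ are bounded while $\phi\in J$. Moreover, $\Pi$ increases strictly with $H$ on the interval where $\Delta\ge0$. On this compact set of states, $H$ is therefore a continuous function of $(\Pi,\phi)$.

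Suppose that $a\to\infty$ and that there are times $t_k\to\infty$ with $\phi(t_k)\to\phi_*$ and $\phi\in J$ on $[t_k,t_k+s]$, for a fixed $s>0$. Then $\Pi$ has a finite limit, so $\int^\infty\dot\phi^2dt<\infty$ by Eq. (3). As $\ddot\phi$ is bounded on these intervals, $\dot\phi\to0$ uniformly on them, and so $H$ converges uniformly on them. Passing to the limit in Eq. (2) and in the integral of Eq. (4) over $[t_k,t_k+s]$ shows that $\phi_*$ is a de Sitter value.

If $\phi$ had no limit in $[-\infty,\infty]$, it would cross some interval $J$ infinitely often. Each crossing takes a time bounded below and at least $|J|/\sqrt6$ e-folds. The preceding argument would then apply to every interior point of $J$, contradicting (H2).

So $\phi$ has a limit. If the limit lies in $I$ and the solution exists for all time, the same argument gives (a). If it lies in $I$ and the final time is finite, then $a,\dot\phi,\Pi,H$ converge. The solution can then be continued unless $\Delta\to0$, which gives (b). Apart from (c), only $\phi\to\pm\infty$ remains, and we take $\phi\to+\infty$.

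**Step 2: reduction to two planar systems.** Since $|v|\le\sqrt6$, we have $N\to\infty$. Since $\Omega_r/\Omega_m\propto1/a$, we have $\Omega_r\to0$. The definitions give

$$
u\,Y^{\beta-1}=3^{-\beta}R(\phi).\tag{8}
$$

For $\beta<1$, this gives $u\to0$ if $R\to0$, and $Y\to0$ if $R\to\infty$. For $\beta>1$ the left side is at most $1$, so (H3) forces $R\to0$, and hence $uY\to0$.

Introduce a time $\tau$ by $dN=\Delta\,d\tau$. As $\Delta$ is bounded above, $\tau\to\infty$. In this time, $(v,Y,u)$ is a bounded solution of an autonomous polynomial system plus terms that tend to zero. The limiting system has constant $\lambda,\sigma$ and $\Omega_r=0$.

We use the following standard result. The $\omega$-limit set $L$ of such a solution is compact, connected, invariant and chain recurrent under the limiting flow [13]. Consequently, the flow restricted to $L$ has no attractor other than $L$ itself [14]. The same holds for the forward and backward limit sets of bounded orbits of the limiting flow.

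Inside the region $Y,u,\Omega_m,\Delta\ge0$, let $\Sigma_T=\{Y=0\}$ and $\Sigma_V=\{u=0\}$. Then $L$ lies in one of these two faces if $\beta<1$, and in their union if $\beta>1$.

On $\Sigma_T$, put $\Omega=1-v^2/6-u$, so that $\mathcal N=\frac32+\frac14v^2-\frac32u-\beta\sigma vw$. The limiting system is

$$
\frac{dv}{d\tau}=\mathcal Nv-3\Delta(v-\sigma w)=-3(1-\beta)\,w\,g(v)-3\Omega\left(\frac v2-\beta\sigma w\right),\tag{9}
$$

$$
\frac{du}{d\tau}=(1-\beta)(2\mathcal N-\mu v\Delta)\,u,\qquad \frac{d\Omega}{d\tau}=(2\mathcal N-3\Delta)\,\Omega,\tag{10}
$$

where

$$
g(v)=\tfrac16\beta\mu v^2+(1-2\beta)v-\sigma .
$$

The system on $\Sigma_V$ is obtained by replacing $(\beta,\sigma,u)$ with $(0,\lambda,Y)$. Everything proved below for $\Sigma_T$ therefore applies to $\Sigma_V$ as well.

**Step 3: there are no periodic orbits or cycles.** We consider complete orbits that stay in the face. An orbit is *interior* if $u,\Omega>0$ on it. The *edge* is the union of the segment $u=0$ and the vacuum curve $\Omega=0$. An orbit *starts* and *ends* at its limits as $\tau\to-\infty$ and $\tau\to+\infty$. A *cycle* is a closed chain of non-constant orbits joining critical points, and it may be a single homoclinic orbit.

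*(i) Critical points.* There are finitely many:

- On $u=0$ we have $dv/d\tau=v(v^2-6)/4$, so the flow runs from $K_\pm$ to $D_M$.
- On $\Omega=0$ with $u>0$, the critical points are the roots of $g$.
- In the interior, a critical point is either $S_M$ or a solution of $\Delta=\mathcal N=0$. The latter condition is a quadratic equation in $v$.

We need to know which vacuum critical points with $u>0$ satisfy $\mu v\le3$.

For $\beta>1$ there are none. If $\sigma=0$, the only root has $u=1$ and lies outside the face. If $\sigma\neq0$, the condition $\Delta\ge0$ reads $\beta-1\le\beta v^2/6$, and $g=0$ gives

$$
0<(2\beta-1)\frac v\mu=\frac{\beta v^2}{6}+\beta-1\le\frac{\beta v^2}{3}.
$$

Hence $\mu v\ge3(2\beta-1)/\beta>3$.

For $\beta<1$ and $\sigma\ne0$, a vacuum critical point has $\epsilon=\mu v/2$, and $g=0$ gives

$$
\tfrac23\beta\epsilon^2+2(1-2\beta)\epsilon=(1-\beta)\mu^2,\qquad u=\frac{2(1-2\beta)\,\epsilon(3-\epsilon)}{3(1-\beta)\mu^2}.\tag{11}
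$$

If $\beta<\frac12$, then $u>0$ means $0<\epsilon<3$. The left side of the first equation increases on this range. A root with $\epsilon\le\frac32$ therefore exists exactly when $\mu^2\le\mu_c^2$, and it is $P_D$.

If $\frac12<\beta<1$, then $u>0$ means $\epsilon<0$ or $\epsilon>3$. There is exactly one negative root, and it is $P_D$.

If $\beta<1$ and $\sigma=0$, the only root is $P_D$, with $v=0$ and $u=1$.

In all these cases, the eigenvalues of $P_D$ are $\Delta(\epsilon-3)$ along the vacuum curve and $\Delta(2\epsilon-3)$ transverse to it.

*(ii) If an interior orbit ends at a point of the edge, no non-constant orbit of the face starts there.* No interior orbit ends at $K_\pm$, because $\Omega$ grows near these points. Near $D_M$ we have $d\ln u/d\tau\approx3(1-\beta)$. So no interior orbit ends at $D_M$ if $\beta<1$, and $D_M$ is a sink if $\beta>1$.

For the remaining edge points, use

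$$
\psi=\ln\Omega-\frac{\ln u}{1-\beta},\qquad \frac{d\psi}{d\tau}=\Delta(\mu v-3).\tag{12}
$$

Convergence to a vacuum point with $u>0$ requires $\psi\to-\infty$, and hence $\mu v\le3$ at that point. By (i), the point is $P_D$. It is a sink if $\mu v_P<3$.

Suppose that $\mu v_P=3$, and take $\mu>0$ by reflection. No vacuum orbit starts at $P_D$, because the eigenvalue along the vacuum curve is negative. At $P_D$ we have $\sigma w=v/2$. Near $P_D$ and for $v>v_P$, both terms in the last expression of Eq. (9) are therefore negative, so $dv/d\tau<0$.

An interior orbit starting at $P_D$ would have $\psi\to-\infty$ as $\tau\to-\infty$. By Eq. (12), it would have $v>v_P$ at arbitrarily early times. Before any sufficiently early such time, $v$ would be larger still, so it could not tend to $v_P$. This proves (ii).

*(iii) No periodic orbit or cycle lies in the interior.* With $\mathcal B=u^{-1}\Omega^{-3/2}$, differentiation of Eqs. (9) and (10) gives

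$$
\frac{\partial}{\partial v}\left(\mathcal B\frac{dv}{d\tau}\right)+\frac{\partial}{\partial u}\left(\mathcal B\frac{du}{d\tau}\right)=-\frac32\,\Delta\,\mathcal B.\tag{13}
$$

For $\beta=0$, $\mathcal B$ is the Dulac function of Ref. [10].

A periodic orbit or cycle in the interior contains an invariant Jordan curve. The set $\{u>0,\ \Omega>0,\ \Delta\ge0\}$ is convex, so it contains the closure of the enclosed domain. This domain is invariant and has finite measure $\int\mathcal B\,dv\,du$. By Eq. (13) its measure decreases strictly under the flow, a contradiction.

*(iv) No cycle meets the edge.* A cycle containing both an interior orbit and an edge point contradicts (ii). A cycle within the edge cannot use the segment $u=0$, because no edge orbit starts at $D_M$. It would have to lie in the vacuum curve, which consists of arcs and so carries no cycle or periodic orbit.

For $\beta>1$ we must also exclude cycles in $\Sigma_T\cup\Sigma_V$. The two vacuum curves join at $K_\pm$ into a single arc, because $\Delta\ge0$ removes the part $u>1/\beta$. Statement (ii) holds in the union except at $D_M$, so the same argument excludes cycles that avoid $D_M$.

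A cycle can leave $D_M$ only through the interior of $\Sigma_V$. It must then return to the edge along an interior orbit of $\Sigma_V$. That orbit ends at $F_D$, from which no orbit starts by (ii). So there is no cycle in the union.

**Step 4: convergence.** Let $L'$ be one of the limit sets described in Step 2, and suppose that every orbit in $L'$ starts and ends at critical points. There are finitely many critical points and no cycles. Hence there is a critical point $z_*\in L'$ at which no non-constant orbit of $L'$ starts.

Take a small closed ball $U$ around $z_*$ containing no other critical point. Suppose that orbits of $L'$ passing arbitrarily close to $z_*$ later leave $U$. Their first exit points then accumulate at a point of $\partial U$ whose backward orbit stays in $U$. That orbit starts at $z_*$, which is impossible.

Thus $z_*$ is stable within $L'$. It is also attracting, because orbits that stay in $U$ end at $z_*$. Since $L'$ has no proper attractor, $L'=\{z_*\}$.

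By the Poincaré–Bendixson theorem [15] and Step 3, each limit set of an orbit in a face consists of critical points and orbits joining them. The argument just given shows that it is a single point. Every orbit in $L$ therefore starts and ends at critical points. Applying the argument once more shows that $L$ is a single point.

**Step 5: identification of the limit.** The limit is not $K_\pm$, where $\Omega_m'/\Omega_m\to3$. Nor is it $D_M$, where $Y'/Y\to3$.

Suppose that the limit has $u>0$. Along the actual solution, Eq. (7) gives two identities that do not involve $\Delta$:

$$
\left(\ln\Omega_m-\frac{\ln u}{1-\beta}\right)'=\mu v-3,\qquad
\left(\frac{v}{\sqrt{\Omega_m}}\right)'=\frac{3(\lambda Y+\sigma w-v/2)}{\sqrt{\Omega_m}}.
$$

If $\Omega_m\to0$, the first identity gives $\mu v\le3$ at the limit. By Step 3(i), we then have $\beta<1$ and the limit is $P_D$.

Otherwise both right sides tend to zero, and the limit is $S_M$. This requires $\mu^2>\mu_c^2$, and either $\beta<\frac12$ or $\beta>1$.

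If the limit has $Y>0$, the same reasoning with $(\beta,\sigma)$ replaced by $(0,\lambda)$ gives $Q$.

Since $\phi\to+\infty$, the limit has $v\ge0$. This gives the sign conditions in (d1)–(d4). Finally, $(\ln(Y/\Omega_m))'=3-\lambda v$, so convergence to $S_M$ requires $\lambda\ge\mu$. ∎

### A. $V(\phi)=V_0e^{-\lambda\phi},\ F(\phi)=F_0e^{-\sigma\phi}$

Let $B>0$ and $\lambda\neq0$. By reflecting $\phi$ we may take $\lambda>0$. Put

$$
\sigma_*=(1-\beta)\lambda,\qquad\text{so that}\qquad R\propto e^{-(\sigma-\sigma_*)\phi},
$$

and assume $\sigma\neq\sigma_*$. A de Sitter value exists only if $(1-2\beta)\sigma<0$. It corresponds to $G_D$ and is unique by Eq. (8). Thus (H1)–(H3) hold with $I=\mathbb R$.

**Theorem 2.** *Every solution has a future listed in the corresponding row of Table II.*

**Table II.** Futures of all solutions for $\lambda>0$.

| Row | $\beta$ | $\sigma$ | Future |
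|---|---|---|---|
| 1 | $\beta<\frac12$ | $\sigma<0$ | $G_D$ |
| 2 | $\beta<\frac12$ | $0\le\sigma<\sigma_*$ | $P_D$ if $\mu\le\mu_c$, and $S_M$ if $\mu>\mu_c$ |
| 3 | $\beta<\frac12$ | $\sigma>\sigma_*$ | $Q$ |
| 4 | $\frac12<\beta<1$ | $\sigma\le0$ | $P_D$ |
| 5 | $\frac12<\beta<1$ | $0<\sigma<\sigma_*$ | $G_D$ |
| 6 | $\frac12<\beta<1$ | $\sigma>\sigma_*$ | $Q$, $P_D$ or $G_D$ |
| 7 | $\beta>1$ | $\sigma<\sigma_*$ | $\Delta\to0$ in finite time |
| 8 | $\beta>1$ | $\sigma=0$ | $Q$ |
| 9 | $\beta>1$ | $\sigma>\sigma_*,\ \sigma\ne0$ | $Q$, $\Delta\to0$ in finite time, $G_D$ (if $\sigma>0$) or $S_M$ (if $\sigma<0$) |

*Proof.* Case (c) of Theorem 1 cannot occur, and case (a) requires $(1-2\beta)\sigma<0$.

For $\phi\to-\infty$, apply (d) with the slopes $(-\lambda,-\sigma)$. Cases (d1) and (d4) fail because $-\lambda<0$. The other two need $\beta<1$ and $R\to\infty$, hence $\sigma>\sigma_*>0$. Then (d2) fails and (d3) is allowed. So $\phi\to-\infty$ can occur only in row 6, with limit $P_D$.

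For $\phi\to+\infty$, we have $R\to0$ if $\sigma>\sigma_*$ and $R\to\infty$ if $\sigma<\sigma_*$. Cases (d1)–(d4) then give the remaining limits in the table.

In row 8 we have $\mathcal N\ge0$, so $u$ does not increase and (b) is excluded. ∎

The outcomes have the following properties.

- **Big Rip.** For $\frac12<\beta<1$ and $\sigma\ne0$, the point $P_D$ has $\epsilon<0$. Then $H$ grows exponentially in $N$, so $\int^\infty dN/H<\infty$, and $a$ and $H$ diverge in finite time. This happens to every solution when $\sigma<0$. In row 6, the eigenvalues of $P_D$ in the time $N$ are $\epsilon-3$, $2\epsilon-3$, $2\epsilon-4$ and $(\mu-\lambda)v_P$. All are negative, so an open set of solutions ends in a Big Rip. In this range of $\beta$, the model is therefore free of Big Rips exactly when $0\le\sigma<\sigma_*$.

- **Sudden singularities.** Let $\beta>1$ and $\sigma\ne0$. On $\Delta=0$,
$$
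\mathcal N=\frac{v^2}{2}+\frac32\Omega_m+2\Omega_r+\frac{\sigma v}{2\beta-1},\qquad \frac{d\Delta}{d\tau}=2(\beta-1)\mathcal N .
$$
Choose $v$ small with $\sigma v<0$, and then choose $\Omega_m$ and $\Omega_r$ small. This gives $\mathcal N<0$, so the flow meets $\Delta=0$ transversally. An open set of solutions thus ends with $\dot H\to+\infty$ at finite $a$ and $H$.

- **Exceptional limits.** The linearisations at $G_D$ and $S_M$ contain, respectively, the characteristic factors
$$
\xi^2+3\xi-\frac{3\lambda(\sigma-\sigma_*)Y}{\Delta},\qquad \xi^2+\frac32\xi+\frac{9(1-\beta)\Omega_m}{2\Delta},
$$
in agreement with Ref. [5]. In rows 6 and 9 their constant terms are negative whenever the point lies in $\Delta>0$. The point is then a saddle and attracts only a set of measure zero.

- **Local and global stability of $Q$.** The eigenvalue of $Q$ in the $u$ direction is $-(\sigma-\sigma_*)v$. So for $\lambda^2\ne3$, $Q$ is a sink whenever $\sigma>\sigma_*$ [5,7]. The results above show that it attracts *all* solutions exactly in rows 3 and 8. In rows 6 and 9 it coexists with an open set of singular futures.

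The first numerical example of Ref. [7] has $(\beta,\sigma,\lambda)=(-0.2,-0.3,-0.2)$. After reflection, $\sigma=0.3>\sigma_*=0.24$, which is row 3. In that example $F_D$ attracts every solution with $u>0$.

### B. $V(\phi)=V_0e^{-\lambda\phi},\ F(\phi)=F_0\phi^n$

Let $B=B_0\phi^n$ on $I=(0,\infty)$, with $B_0>0$, $n\ne0$ and $\lambda\ne0$ of either sign. Then

$$
\sigma=-\frac n\phi\to0,\qquad R\propto\phi^ne^{(1-\beta)\lambda\phi}.
$$

A de Sitter value has $u/Y=k\phi>0$, where $k=(1-2\beta)\lambda/n$. By Eq. (8), it solves

$$
k\phi\,(1+k\phi)^{-\beta}=3^{-\beta}R(\phi).
$$

The two sides are distinct analytic functions, so the solutions are isolated. Thus (H1)–(H3) hold. For $n\ge2$ they also hold for $B=B_0|\phi|^n$ on $\mathbb R$.

**Theorem 3.** *Put $\nu=n/[4(1-\beta)]$.*

1. *The field can tend to $+\infty$ only if $\lambda>0$. For $\beta>1$ the limit is then $Q$. For $\beta<1$ it is also necessary that $n(2\beta-1)>0$, and then*
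$$
u\to1,\qquad \omega_{tot}\to-1,\qquad \phi^2\sim\frac{2nN}{2\beta-1},\qquad H\sim cN^{\nu}\quad(c>0).\tag{14}
$$
2. *If $\lambda>0$, $\beta<\frac12$ and $n<0$, every solution obeys Eq. (14), and $\ln a\sim c_1t^{1/(1-\nu)}$ with $c_1>0$.*
3. *If $\lambda>0$, $\frac12<\beta<1$ and $n>0$, every solution with $\dot\phi\ge0$ initially obeys Eq. (14). It ends in a Big Rip if $n>4(1-\beta)$. Otherwise it ends in a Little Rip, meaning that $H\to\infty$ as $t\to\infty$.*
4. *If $\beta<\frac12$, $n\ge2$ and $B=B_0|\phi|^n$ on $\mathbb R$, every solution tends to a de Sitter state.*

*Proof.* (1) For $\lambda<0$, we have $R\to0$ if $\beta<1$ and $R\to\infty$ if $\beta>1$. Theorem 1(d) excludes both.

Now let $\lambda>0$. For $\beta>1$, case (d4) with $\mu=0$ gives $Q$. For $\beta<1$, the limit is $P_D$ with $\sigma=0$. Hence $v,\epsilon\to0$ and $w\to1/(1-2\beta)$.

Equation (8) gives $Y=O(\phi^{-n/(1-\beta)}e^{-\lambda\phi})$, so $\phi Y\to0$. Therefore

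$$
(\phi v)'=(\epsilon-3)\phi v+v^2+3\lambda\phi Y-3nw=(-3+o(1))\,\phi v+\frac{3n}{2\beta-1}+o(1).
$$

It follows that $(\phi^2)'=2\phi v\to2n/(2\beta-1)$. This limit must be positive for $\phi\to\infty$. Finally, $u\to1$ means $3H^{2-2\beta}\sim B_0\phi^n$, which gives Eq. (14).

(2) Here $k<0$, so there is no de Sitter value. Also $\Pi/H=1+\beta u/(1-2\beta)>\frac12$ and $3H^{2-2\beta}\ge B_0\phi^n$. So $\phi\to0$ would force $\Pi\to\infty$, contradicting Eq. (3). Theorem 1 leaves only $\phi\to\infty$. Integrating $dN/dt\sim cN^\nu$ gives the stated law.

(3) Again $k<0$. Now $A_{,\phi}<0$, so

$$
\frac{d}{dt}(a^3\dot\phi)=a^3\left(\lambda V-A_{,\phi}H^{2\beta}\right)>0 .
$$

The field therefore increases, and Theorem 1 gives $\phi\to\infty$. The remaining time $\int^\infty dN/H$ is finite exactly when $\nu>1$.

(4) Part (1), applied on each half-line, excludes $|\phi|\to\infty$. Cases (b) and (c) cannot occur, so (a) holds. ∎

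In Ref. [7], the points $e_M$ and $f_D$ of this model correspond to $Q$ at $\sigma=0$, and they have a zero eigenvalue. Theorem 3 decides the behaviour in that direction. For $\beta<1$ these points attract no solution with $u>0$. For $\beta>1$ they can be approached only from the side $\lambda\phi>0$.

The second numerical example of Ref. [7] has $\lambda<0$ and $\phi>0$, so it does not converge to $f_D$. This statement concerns the infinite future, not the plotted redshift range.

## IV. Summary and Conclusion

We have extended the linear stability analysis of scalar-torsion models with power-law $G(T)$ to a classification of all their futures under (H1)–(H3). The decrease of $-Hf_{,T}$ forces the scalar field to have a limit. When that limit is infinite, the dynamics reduces to two planar systems, in which a Dulac function and the flow on the edge exclude all recurrence other than critical points. The argument includes the bifurcation values $\lambda^2=3$ and $\mu^2=\mu_c^2$.

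For the exponential coupling, the values $\beta=\frac12$ and $\beta=1$ separate three kinds of behaviour. For $\beta<\frac12$ there is always a single global attractor. For $\frac12<\beta<1$ a Big Rip occurs unless $0\le\sigma/\lambda<1-\beta$. For $\beta>1$, every non-constant coupling admits an open set of sudden singularities, and every solution breaks down if $\sigma/\lambda<1-\beta$. A linearly stable accelerating point therefore does not guarantee a regular future.

For the power-law coupling with $\beta<1$, a runaway field always ends dominated by the torsion term. Although $\omega_{tot}\to-1$, the expansion is then intermediate inflation, a Little Rip or a Big Rip, according to whether $\nu<0$, $0<\nu\le1$ or $\nu>1$.

We have not treated negative coupling energy, the resonant line $\sigma=(1-\beta)\lambda$, the values $\beta=\frac12$ and $\beta=1$, or continuation into the branch $\Delta<0$. The results concern the homogeneous background and make no claim about inhomogeneous perturbations.
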